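\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=magenta]{hyperref}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hth}{\hat\theta}
\newcommand{\trt}{\mathrm{t}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\toP}{\overset{P}{\longrightarrow}}
\allowdisplaybreaks

\title{Asymptotics of Matching on the Estimated Propensity Score\\ without Sample Splitting or Discretisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

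\begin{document}
\maketitle

\begin{abstract}
Propensity score matching is usually carried out by fitting a parametric model for the score and matching on the fitted values in the same sample. The available limit theory for caliper and nearest neighbour matching alters this procedure: the model is fitted on a separate sample, or the fitted parameter is rounded to a grid. We derive the limit distribution of the unaltered estimators of the average treatment effect and of the average effect on the treated. Caliper matching is asymptotically linear for every caliper, however it depends on the data, that is of smaller order than $n^{-1/4}$ and leaves $o_P(\sqrt n)$ units unmatched. Neither condition can be relaxed in general. Nearest neighbour matching is asymptotically normal with a fixed or a growing number of matches, and caliper matching is more efficient than any fixed number of matches. The density of the score may vanish. We also give confidence intervals for both estimands.
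\end{abstract}

\section{Introduction}

Matching estimates the effect of a binary treatment by comparing each unit with similar units from the other treatment group. Following \citet{RR83}, similarity is commonly measured by the propensity score, the probability of treatment given the covariates. Caliper, or radius, matching uses all units whose scores lie within a given distance \citep{CR73,DW02}, and nearest neighbour matching uses the $M$ closest ones. In applications the score is unknown. A logit or probit model is fitted, and the same observations are then matched on the fitted values. The matches are discontinuous in the fitted parameter and depend on the same data as it does. To our knowledge, the limit distribution of the resulting estimators has not been established.

Our contribution is to establish it, for the Average Treatment Effect (ATE) and the Average Treatment Effect on the Treated (ATT), and for both forms of matching. For caliper matching we also determine which calipers give valid inference. Before describing the results, we review the closest work.

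\citet{AI06} develop the large sample theory of nearest neighbour matching on known variables. \citet{AI16} treat the estimated propensity score with $M$ fixed, and \citet{HH24} let $M\to\infty$ with $M=O(n^v)$, $v<1/2$. Both rely on Le Cam's discretisation, in the form given by \citet{AW12}. The maximum likelihood estimator is rounded to a grid of mesh $d/\sqrt n$, and a normal law is obtained by letting $n\to\infty$ and afterwards $d\downarrow0$. This does not give the limit law of the estimator without rounding. Later work on augmented propensity scores \citep{UCL24} and on quantile effects \citep{GHL26} keeps the rounding. Results that do not need it concern other estimators, such as matching with a smooth kernel \citep{HIT98} or matching based on isotonic regression \citep{LQ22}.

Our starting point is the paper of \citet{KPV23} on caliper matching. They avoid rounding by fitting the score on an independent sample. For calipers of order $\log n/n$ and a score density bounded away from zero, their Theorems 3 and 4 give normal limits whose variances exceed those for the known score. Half of the data are spent on the first step. They leave in-sample estimation open, together with the efficiency comparison between caliper and nearest neighbour matching on the estimated score.

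We improve on these results in three ways. First, we remove the sample splitting (Theorem~\ref{thm:caliper}). All observations are matched, and maximum likelihood estimation of the score then weakly lowers the variance of the ATE estimator. Second, we allow any data-dependent caliper that is $o_P(n^{-1/4})$ and leaves $o_P(\sqrt n)$ units unmatched, and we show that both conditions are sharp. The caliper $n^{-1/3}$ qualifies even if the score density vanishes in places. When the density is positive, the caliper $s\log n/n$ qualifies if $s$ exceeds an explicit constant and fails if $s$ is below it. Third, we remove the rounding from the theorems of \citet{AI16} and \citet{HH24} (Theorem~\ref{thm:nn}). The variance formulae are theirs; what we add is that they apply to the estimator as it is computed. The efficiency comparison follows.

The difficulty is that moving the parameter by $n^{-1/2}$ can replace almost all matches. We do not attempt a bound that is uniform in the parameter. Instead we show that, given all but $k$ of the observations, the standardised parameter estimator has a density of order at most $(n/k)^{K/2}$ outside an event of exponentially small probability, where $K$ is the dimension of the parameter. Bounds for a fixed parameter therefore carry over to the estimated one at this cost, provided they do not involve the $k$ observations held out. Deleting these observations changes a matching estimator little, with tails light enough to pay the cost at every dyadic value of $k$.

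The ingredients of this argument have precedents. Holding out some summands to control a conditioning on their total is classical in conditional limit theory \citep{LC58,Holst81,DF88}. \citet{Sk90} obtains the density of an estimator from that of its estimating function. Transferring tail bounds through a bounded density ratio is used in adaptive data analysis \citep{Dw15}. Our distribution-free bounds on the matching weights are in the spirit of \citet{St77}, and the view of these weights as density ratio estimates is that of \citet{LDH23}.

Our assumptions on the population are implied by those of \citet{KPV23}. In place of an independent first step, we require a smooth estimating equation whose sums have an absolutely continuous component. We verify this for maximum likelihood in logit, probit and other index models with bounded covariates, at least one of which is continuous.

Section~\ref{sec:prelim} sets out the framework and the estimators. Section~\ref{sec:asymp} presents the results, and Section~\ref{sec:concl} concludes.

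\section{Preliminaries}\label{sec:prelim}

\subsection{Framework}

We observe independent copies $Z_1,\dots,Z_n$ of $Z=(Y,D,X)$. Here $D\in\{0,1\}$ is the treatment, $X$ is the covariate vector, and $Y=Y^D$ is the realised one of the potential outcomes $Y^0,Y^1$. The estimands are
\[
\tau=\E[Y^1-Y^0],\qquad \tau_\trt=\E[Y^1-Y^0\mid D=1].
\]
Write $\pi(x)=\PP(D=1\mid X=x)$ and $\bar\pi=\PP(D=1)$. Below, $\Theta_0\subset\R^K$ is a closed ball of positive radius around $\theta_0$, and $L<\infty$ and $\kappa>0$ are constants.

\begin{assumption}[Unconfoundedness]\label{a:ucf}
For $d\in\{0,1\}$, $Y^d$ is independent of $D$ given $X$.
\end{assumption}

\begin{assumption}[Parametric Propensity Score]\label{a:par}
We have $\pi=\pi(\cdot,\theta_0)$. For every $x$, the map $\theta\mapsto\pi(x,\theta)$ is differentiable on $\Theta_0$, takes values in $[\kappa,1-\kappa]$, and has gradient $\dot\pi(x,\theta)$ of norm at most $L$.
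\end{assumption}

\begin{assumption}[Propensity Score Distribution]\label{a:dens}
For $\theta\in\Theta_0$, $\pi(X,\theta)$ has a density $f_\theta$ on $\R$.
(i) The set $\{f_\theta:\theta\in\Theta_0\}$ is relatively compact in $L^1$.
(ii) $\int|f_\theta(p+t)-f_\theta(p)|\dd p\le L|t|$ for all $t\in\R$ and $\theta\in\Theta_0$.
\end{assumption}

Part (ii) says that the densities have total variation at most $L$. It implies (i) and $f_\theta\le L$. For nearest neighbour matching we need only (i). No lower bound on the density is imposed, which matters as soon as there are two covariates. For instance, if $X$ is uniform on a square and both logit coefficients are nonzero, the score density vanishes at both ends of its support, and Assumption 6 of \citet{KPV23} fails.

\begin{assumption}[Outcome]\label{a:out}
For $\theta\in\Theta_0$, almost surely,
(i) $\E[Y^4\mid D,\pi(X,\theta)]\le L$, and
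(ii) $|\E[Y\mid D,\pi(X,\theta)]-\mu^D_\theta(\pi(X,\theta))|\le L\|\theta-\theta_0\|$,
where the functions $\mu_\theta^d:\R\to[-L,L]$ are $L$-Lipschitz and jointly measurable in $(\theta,p)$.
\end{assumption}

Part (ii) holds if $\E[Y\mid D=d,\pi(X,\theta)=p]$ is uniformly Lipschitz in $p$, as in \citet{KPV23}. It also holds if $\E[Y^d\mid\pi(X,\theta)=p]$ is, as in \citet{HH24}. Indeed, the first regression reweights the second by $\PP(D=d\mid X)$, which is within $L\|\theta-\theta_0\|$ of a function of $\pi(X,\theta)$.

The parameter is estimated from $Z_1,\dots,Z_n$ with an $\R^K$-valued estimating function $\psi$. Let $S_m(\theta)=\sum_{i\le m}\psi(Z_i,\theta)$.

\begin{assumption}[In-Sample Estimator of the Parameter]\label{a:est}
(i) $\hth\toP\theta_0$ and $\PP(S_n(\hth)=0)\to1$.
(ii) $\theta\mapsto\psi(z,\theta)$ is continuously differentiable on $\Theta_0$, with $\psi$ and its derivative $\dot\psi$ bounded in norm by $L$. Moreover, $\E\psi(Z,\theta_0)=0$, and $J=-\E\dot\psi(Z,\theta_0)$ is invertible.
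(iii) There are an integer $\nu$ and a set $A$ with $\PP((Z_1,\dots,Z_\nu)\in A)>0$ such that
\[
\PP\big(S_\nu(\theta)\in B,\ (Z_1,\dots,Z_\nu)\in A\big)\le L\,\mathrm{Leb}(B)
\]
for all $\theta\in\Theta_0$ and all Borel sets $B\subset\R^K$.
\end{assumption}

The main case is maximum likelihood, where $\psi$ is the likelihood score
\begin{equation}\label{eq:score}
\ell(z,\theta)=\frac{d-\pi(x,\theta)}{\pi(x,\theta)(1-\pi(x,\theta))}\,\dot\pi(x,\theta).
\end{equation}

\subsection{Matching Estimators}

Let $\hat p_i=\pi(X_i,\hth)$, and let $N_d$ be the number of units with $D_i=d$. In caliper matching with caliper $\hat\delta$, the match set of unit $j$ is
\[
\mathcal J(j)=\{i:D_i\ne D_j,\ |\hat p_i-\hat p_j|\le\hat\delta\}.
\]
In nearest neighbour matching, $\mathcal J(j)$ consists of the $M\wedge N_{1-D_j}$ units of the other group with scores closest to $\hat p_j$, ties being broken by index. With $M_j=|\mathcal J(j)|$, the estimators are in both cases
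\[
\hat\tau=\frac1n\sum_{j:M_j>0}(2D_j-1)\Big(Y_j-\frac1{M_j}\sum_{i\in\mathcal J(j)}Y_i\Big),\qquad
\hat\tau_\trt=\frac1{N_1}\sum_{j:M_j>0}D_j\Big(Y_j-\frac1{M_j}\sum_{i\in\mathcal J(j)}Y_i\Big).
\]
We write $U$ for the number of units with $M_j=0$, and $U_\trt$ for the number of treated units among them.

\section{Asymptotics}\label{sec:asymp}

We discuss the caliper in Section~\ref{sec:choice}, derive the limit distributions in Sections~\ref{sec:cal} and~\ref{sec:nn}, and turn to inference in Section~\ref{sec:var}. All proofs are in Appendix~\ref{app:proofs}.

\subsection{Caliper Choice}\label{sec:choice}

A wide caliper causes bias through poor matches, and a narrow one through discarded units. We call a caliper \emph{admissible} if
\begin{equation}\label{eq:adm}
\hat\delta=o_P(n^{-1/4})\qquad\text{and}\qquad U=o_P(\sqrt n).
\end{equation}
The caliper may depend on all the data, including the outcomes. Let $\hat\Delta=\max_j\min_{i:D_i\neq D_j}|\hat p_i-\hat p_j|$ be the smallest caliper for which $U=0$. \citet{KPV23} propose the calipers
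\begin{equation}\label{eq:kpv}
s\frac{\log n}{n}\qquad\text{and}\qquad\hat\Delta\vee\frac{\log N_0}{N_0+1}\vee\frac{\log N_1}{N_1+1}.
\end{equation}

\begin{proposition}[Admissible Calipers]\label{prop:adm}
Suppose that Assumptions~\ref{a:par}, \ref{a:dens} and~\ref{a:est} hold.
\begin{enumerate}
\item[(i)] If $\sqrt n\hat\delta\toP\infty$, then $U=o_P(\sqrt n)$. In particular, $n^{-1/3}$ and $\hat\Delta\wedge n^{-1/3}$ are admissible.
\item[(ii)] Suppose that, for some $\varrho<4$, $\PP(|\pi(X)-p|\le t)\ge t^\varrho/L$ for all $t\in(0,1)$ and all $p$ in the support of $\pi(X)$. Then $\hat\Delta$ and the second caliper in \eqref{eq:kpv} are admissible.
\item[(iii)] Suppose that $f_\theta$ has an interval $[\underline p_\theta,\bar p_\theta]$ as its support, and that $f_\theta(p)$ is positive and jointly continuous on $\{(\theta,p):\theta\in\Theta_0,\ p\in[\underline p_\theta,\bar p_\theta]\}$. Put
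\[
s^*=\frac1{4\underline q},\qquad \underline q=\min_{p\in[\underline p_{\theta_0},\bar p_{\theta_0}]}\{p\wedge(1-p)\}f_{\theta_0}(p).
\]
The caliper $s\log n/n$ is admissible if $s>s^*$, whereas $U/\sqrt n\toP\infty$ if $s<s^*$.
\end{enumerate}
\end{proposition}

\subsection{Caliper Matching}\label{sec:cal}

The following models illustrate the scope of our assumptions. They include logit and probit, with an intercept and discrete covariates allowed.

\begin{example}[Index Models]\label{ex:index}
Let $\pi(x,\theta)=g(\theta^\top x)$, where $X$ is bounded and $\E XX^\top$ is nonsingular. On an open interval containing the support of $\theta_0^\top X$, the link $g$ is twice continuously differentiable, with $0<g<1$ and $g'>0$. The first covariate has a nonzero coefficient and a conditional density given the other covariates. The estimator $\hth$ is a consistent root of the likelihood equations.
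\end{example}

Write $\mu^d=\mu^d_{\theta_0}$, $\tau(p)=\mu^1(p)-\mu^0(p)$ and $\xi=Y-\mu^D(\pi(X))$. Abbreviating $\pi=\pi(X)$ and $\dot\pi=\dot\pi(X,\theta_0)$, define
\[
\chi=\tau(\pi)-\tau+\frac{D\xi}{\pi}-\frac{(1-D)\xi}{1-\pi},\qquad
\chi_\trt=\frac1{\bar\pi}\Big\{D(\tau(\pi)-\tau_\trt)+D\xi-\frac{(1-D)\pi\xi}{1-\pi}\Big\}.
\]
Their variances $V=\E\chi^2$ and $V_\trt=\E\chi_\trt^2$ are the known-score variances of \citet{KPV23}. The first step enters through the vectors
\[
c_1=\E\frac{D\xi\dot\pi}{\pi^2},\qquad c_0=\E\frac{(1-D)\xi\dot\pi}{(1-\pi)^2},\qquad c=c_0+c_1,\qquad c_\trt=\frac{c_0}{\bar\pi},
\]
and the influence functions are
\begin{equation}\label{eq:phi}
\phi=\chi-c^\top J^{-1}\psi(Z,\theta_0),\qquad \phi_\trt=\chi_\trt-c_\trt^\top J^{-1}\psi(Z,\theta_0).
\end{equation}

\begin{theorem}[Asymptotic Linearity of Caliper Matching]\label{thm:caliper}
Suppose that Assumptions~\ref{a:ucf}--\ref{a:est} hold and that the caliper is admissible. Then
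\begin{align}
\sqrt n(\hat\tau-\tau)&=\frac1{\sqrt n}\sum_{i\le n}\phi(Z_i)+o_P(1)\rightsquigarrow\mathcal N(0,\E\phi^2),\label{eq:ate}\\
\sqrt n(\hat\tau_\trt-\tau_\trt)&=\frac1{\sqrt n}\sum_{i\le n}\phi_\trt(Z_i)+o_P(1)\rightsquigarrow\mathcal N(0,\E\phi_\trt^2).\label{eq:att}
\end{align}
For \eqref{eq:att}, it suffices that \eqref{eq:adm} holds with $U_\trt$ in place of $U$.
\end{theorem}

All admissible calipers thus give asymptotically equivalent estimators. To describe their efficiency, let $\mathcal I=\E\,\ell(Z,\theta_0)\ell(Z,\theta_0)^\top$, let $V_{\mathrm{eff}}$ be the semiparametric bound for ATE of \citet{Hahn98}, and put
\[
\dot\tau_\trt=\frac{\E[\dot\pi\,(Y^1-Y^0-\tau_\trt)]}{\bar\pi},\qquad
\Upsilon=\frac{\E[Y^1\mid X]-\mu^1(\pi)}{\pi}+\frac{\E[Y^0\mid X]-\mu^0(\pi)}{1-\pi}.
\]
The function $\Upsilon$ is the optimal augmentation covariate of \citet{UCL24}.

\begin{corollary}[Maximum Likelihood]\label{cor:mle}
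If $\psi=\ell$ in Theorem~\ref{thm:caliper}, then
\begin{align*}
\E\phi^2&=V-c^\top\mathcal I^{-1}c=V_{\mathrm{eff}}+\min_{t\in\R^K}\E\big[\{(D-\pi)\Upsilon-t^\top\ell(Z,\theta_0)\}^2\big],\\
\E\phi_\trt^2&=V_\trt-c_\trt^\top\mathcal I^{-1}c_\trt-2c_\trt^\top\mathcal I^{-1}\dot\tau_\trt.
\end{align*}
\end{corollary}

With $n$ observations in total, splitting them into halves gives the ATE estimator the asymptotic variance $2(V+c^\top\mathcal I^{-1}c)/n$; see Remark~\ref{rem:known}. Using one sample gives $(V-c^\top\mathcal I^{-1}c)/n$, which is at most half as large. The next result shows that \eqref{eq:adm} cannot be weakened.

\begin{proposition}[Sharpness]\label{prop:sharp}
(i) Suppose that Assumptions~\ref{a:ucf}--\ref{a:est} hold, that $\tau(p)>0$ on the support of $\pi(X)$, and that $s\log n/n\le\hat\delta=o_P(n^{-1/4})$ for some $s>0$. Then the expansion in \eqref{eq:ate} holds if and only if $U=o_P(\sqrt n)$. If $U/\sqrt n\toP\infty$, then $\sqrt n(\hat\tau-\tau)\toP-\infty$.

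(ii) There is a model satisfying Assumptions~\ref{a:ucf}--\ref{a:est} in which, for the caliper $n^{-1/4}$, the limit of $\sqrt n(\hat\tau-\tau)$ is normal with a nonzero mean.
\end{proposition}

\begin{remark}[Known Score and Sample Splitting]\label{rem:known}
Let $\hth$ be $\sqrt n$-consistent and independent of the sample, for example $\hth=\theta_0$. The substitution inequality in Lemma~\ref{lem:sub}(i) is then immediate. Without Assumption~\ref{a:est}, our proofs give Propositions~\ref{prop:adm} and~\ref{prop:sharp} and Theorem~\ref{thm:caliper} with the ATE expansion $n^{-1/2}\sum_i\chi(Z_i)-c^\top\sqrt n(\hth-\theta_0)+o_P(1)$, and likewise for ATT. The theorems in the arXiv version of \citet{KPV23} are stated for every $s>0$ in \eqref{eq:kpv}. Propositions~\ref{prop:adm}(iii) and~\ref{prop:sharp}(i) show that $s<s^*$ has to be excluded.
\end{remark}

It remains to verify the assumptions in the models of Example~\ref{ex:index}.

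\begin{proposition}[Admissible Models]\label{prop:models}
(i) In Example~\ref{ex:index}, Assumptions~\ref{a:par}, \ref{a:dens}(i) and~\ref{a:est} hold with $\psi=\ell$.

(ii) Suppose in addition that Assumption~\ref{a:ucf} holds, and that the covariates other than a possible intercept have nonzero coefficients and a Lipschitz density that is bounded away from zero on its support, a box. If $\E[Y^d\mid X=x]$ is Lipschitz and $\E[(Y^d)^4\mid X=x]$ is bounded for $d\in\{0,1\}$, then Assumptions~\ref{a:dens}(ii) and~\ref{a:out} hold too.
\end{proposition}

\subsection{Nearest Neighbour Matching}\label{sec:nn}

With a fixed number of matches, the matching weights remain random in the limit and add to the variance. Let $r_1(p)=(1-p)/p$ and $r_0(p)=p/(1-p)$, and put
\begin{equation}\label{eq:Sigma}
\Sigma=\E\Big[\Big(r_D(\pi)+\frac{r_D(\pi)^2}2\Big)\xi^2\Big],\qquad
\Sigma_\trt=\frac1{\bar\pi^2}\E\Big[(1-D)\Big(r_0(\pi)+\frac{r_0(\pi)^2}2\Big)\xi^2\Big].
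\end{equation}

\begin{theorem}[Asymptotic Normality of Nearest Neighbour Matching]\label{thm:nn}
Suppose that Assumptions~\ref{a:ucf}, \ref{a:par}, \ref{a:dens}(i), \ref{a:out} and~\ref{a:est} hold. If $M$ is fixed, then
\[
\sqrt n(\hat\tau-\tau)\rightsquigarrow\mathcal N\Big(0,\E\phi^2+\frac\Sigma M\Big),\qquad
\sqrt n(\hat\tau_\trt-\tau_\trt)\rightsquigarrow\mathcal N\Big(0,\E\phi_\trt^2+\frac{\Sigma_\trt}M\Big).
\]
If $M\to\infty$ and $M=o(\sqrt n)$, then \eqref{eq:ate} and \eqref{eq:att} hold.
\end{theorem}

For maximum likelihood, these are the variances that \citet{AI16} and \citet{HH24} obtain as iterated limits. Theorems~\ref{thm:caliper} and~\ref{thm:nn} answer the efficiency question of \citet{KPV23}. Caliper matching improves on $M$ nearest neighbours by $\Sigma/M$ for ATE and by $\Sigma_\trt/M$ for ATT, and it is equivalent to nearest neighbour matching with a growing $M=o(\sqrt n)$.

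\subsection{Variance Estimation}\label{sec:var}

The variances involve the regressions $\mu^d$ but not their derivatives, so local averages suffice to estimate them. The estimators $\hat V,\hat V_\trt,\hat\Sigma,\hat\Sigma_\trt$ are defined in Appendix~\ref{app:var}.

\begin{proposition}[Consistent Variance Estimators]\label{prop:var}
Suppose that Assumptions~\ref{a:ucf}--\ref{a:est} hold, that $\dot\pi(x,\cdot)$ is continuous for every $x$, and that $\hat\tau,\hat\tau_\trt$ are as in Theorem~\ref{thm:caliper} or~\ref{thm:nn}. Then $(\hat V,\hat V_\trt,\hat\Sigma,\hat\Sigma_\trt)\toP(\E\phi^2,\E\phi_\trt^2,\Sigma,\Sigma_\trt)$.
\end{proposition}

Let $z_{1-\alpha/2}$ be the standard normal $(1-\alpha/2)$-quantile. Slutsky's lemma gives the following.

\begin{corollary}[Asymptotic Confidence Intervals]
Under the conditions of Proposition~\ref{prop:var}, let the limiting variances be positive. For caliper matching and for growing $M$, the intervals $\hat\tau\pm z_{1-\alpha/2}(\hat V/n)^{1/2}$ and $\hat\tau_\trt\pm z_{1-\alpha/2}(\hat V_\trt/n)^{1/2}$ have asymptotic coverage $1-\alpha$. For fixed $M$, the same holds with $\hat V+\hat\Sigma/M$ and $\hat V_\trt+\hat\Sigma_\trt/M$.
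\end{corollary}

\section{Conclusion}\label{sec:concl}

Caliper and nearest neighbour matching on a parametric propensity score fitted in the same sample are asymptotically normal, with no splitting or rounding. For caliper matching, validity depends on two observable quantities, the width of the caliper and the number of units it discards. Within the admissible range the choice of caliper has no first-order effect, and the estimator is more efficient than matching with a fixed number of neighbours.

Our argument uses a correctly specified model of fixed dimension, since the cost of substituting the estimated parameter grows exponentially with $K$. Matching on nonparametric or high-dimensional estimates of the score is not covered.

\appendix
\section{Variance Estimation}\label{app:var}

For $p\in[0,1]$, take the shortest closed interval centred at $p$ that contains the estimated scores of at least $n^{2/3}$ units of group $d$. Let $\hat\mu^d(p)$ be the mean outcome of the units of group $d$ in this interval, and zero if there is no such interval. Put $\hat\xi_i=Y_i-\hat\mu^{D_i}(\hat p_i)$.

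In the definitions of $c_0$, $c_1$, $J$, $\Sigma$ and $\Sigma_\trt$, replace expectations by sample means, and $(\theta_0,\pi,\xi,\bar\pi)$ by $(\hth,\hat p_i,\hat\xi_i,N_1/n)$. This gives $\hat c_0$, $\hat c_1$, $\hat J$, $\hat\Sigma$ and $\hat\Sigma_\trt$. Substituting these quantities, together with $\hat\mu^d$, $\hat\tau$ and $\hat\tau_\trt$, into \eqref{eq:phi} gives $\hat\phi_i$ and $\hat\phi_{\trt,i}$. Finally, $\hat V=n^{-1}\sum_i\hat\phi_i^2$ and $\hat V_\trt=n^{-1}\sum_i\hat\phi_{\trt,i}^2$.

\section{Proofs}\label{app:proofs}

We first prove the results of Section~\ref{sec:asymp} and then the supporting Lemmas~\ref{lem:llt}--\ref{lem:lin}. Each lemma relies only on the lemmas before it and on the notation and elementary facts \eqref{eq:hhat}--\eqref{eq:decomp} below.

\paragraph{Localisation.} By Assumption~\ref{a:est}(i)--(ii) and a Taylor expansion,
\begin{equation}\label{eq:hhat}
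\hat h:=\sqrt n(\hth-\theta_0)=J^{-1}n^{-1/2}S_n(\theta_0)+o_P(1).
\end{equation}
Fix $H<\infty$, and put $\theta_h=\theta_0+h/\sqrt n$, $\Theta_n=\{\theta_h:\|h\|\le H\}$ and $\mathcal H_n=\{\hth\in\Theta_n,\ S_n(\hth)=0\}$. Since $\liminf_n\PP(\mathcal H_n)\to1$ as $H\to\infty$, it is enough to prove $o_P$ and $O_P$ statements on $\mathcal H_n$.

Throughout, $n$ is large. Constants $C$ may depend on $H$ and on the model, but not on $n$, $\theta\in\Theta_n$, the subsample size $m\in[n/2,n]$, the caliper $\delta$, or $M$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(n^{-l})$ for every $l$, with the same uniformity. Put
\[
k_0=\lceil\log n\rceil,\qquad n'=n-k_0,\qquad \LL_m(\varphi)=n^{-1/2}\sum_{i\le m}\varphi(Z_i).
\]

\paragraph{Score distributions.} For $\theta\in\Theta_n$, let $p_i=\pi(X_i,\theta)$, and let $q_d$ be the density of the measure $Q_d=\PP(D=d,\ \pi(X,\theta)\in\cdot\,)$. We have $q_1(p)=\E[\pi(X)\mid\pi(X,\theta)=p]f_\theta(p)$ and $q_0=f_\theta-q_1$. Hence
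\begin{equation}\label{eq:q}
\kappa f_\theta\le q_d\le f_\theta,\qquad |q_1(p)-pf_\theta(p)|=|q_0(p)-(1-p)f_\theta(p)|\le Cn^{-1/2}f_\theta(p).
\end{equation}
Let $I_u=[u-\delta,u+\delta]$ with $\delta\le1$. Partition $[0,1]$ into $\lceil1/\delta\rceil$ cells of length at most $\delta$. As $I_u$ contains the cell of $u$, each cell contributes at most $1/\kappa$ to the first integral below. Using also $mx(1-x)^{m-1}\le1$ for $x\in[0,1]$, we get
\begin{equation}\label{eq:cover}
\int\frac{f_\theta(u)}{Q_d(I_u)}\dd u\le\frac C\delta,\qquad m\int(1-Q_d(I_u))^{m-1}f_\theta(u)\dd u\le\frac C\delta.
\end{equation}
Thus, at a fixed $\theta$, the expected number of unmatched units is at most $C/\delta$.

\paragraph{Decomposition.} Match the first $m$ units on the scores $p_i$. Let $a_{ji}=1/M_j$ if $i\in\mathcal J(j)$ and $a_{ji}=0$ otherwise, and let $w_i=\sum_ja_{ji}$. Vectors and matrices are padded with zeros when samples of different sizes are compared, and $\|\cdot\|_1$ is the sum of the absolute entries.

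To treat both estimands together, let $(\beta_0,\beta_1,\tau_\beta,\phi_\beta)$ be $(1,1,\tau,\phi)$ for ATE and $(0,1,\tau_\trt,\bar\pi\phi_\trt)$ for ATT. Define
\[
T_m(\theta)=\sum_{j,i\le m}\beta_{D_j}(2D_j-1)a_{ji}(Y_j-Y_i),\qquad
\mathbb T_n=n^{-1/2}\Big(T_n(\hth)-\tau_\beta\sum_{i\le n}\beta_{D_i}\Big).
\]
Then $\mathbb T_n=\sqrt n(\hat\tau-\tau)$ for ATE and $\mathbb T_n=(N_1/n)\sqrt n(\hat\tau_\trt-\tau_\trt)$ for ATT.

Let $\tilde Y_i=Y_i\one\{|Y_i|\le n^{1/4}\}$. Since $\E Y^4<\infty$, with probability tending to one $\tilde Y_i=Y_i$ for all $i\le n$. Using versions that are jointly measurable in $\theta$, put
\[
\varepsilon_i=\tilde Y_i-\E[\tilde Y_i\mid D_i,p_i],\qquad e_i=\E[\tilde Y_i\mid D_i,p_i]-\mu_\theta^{D_i}(p_i).
\]
Assumption~\ref{a:out} gives $|e_i|\le Cn^{-1/2}$. Given $\mathcal G_m=\sigma((D_i,p_i):i\le m)$, the $\varepsilon_i$ are independent, centred and bounded by $2n^{1/4}$, with fourth moments at most $C$. With $\tau_\theta=\mu^1_\theta-\mu^0_\theta$, define
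\begin{align*}
G_\theta(Z_i)&=\beta_{D_i}\tau_\theta(p_i)+(2D_i-1)\{\beta_{D_i}+\beta_{1-D_i}r_{D_i}(p_i)\}\{Y_i-\mu_\theta^{D_i}(p_i)\},\\
v_i&=(2D_i-1)\big[\beta_{1-D_i}\{w_i-r_{D_i}(p_i)\}-\beta_{D_i}\one\{M_i=0\}\big],\\
B_m&=\sum_{j,i\le m}\beta_{D_j}(2D_j-1)a_{ji}\{\mu_\theta^{1-D_j}(p_j)-\mu_\theta^{1-D_j}(p_i)\},\\
\mathcal U_m&=\sum_{j\le m}\beta_{D_j}\one\{M_j=0\}\tau_\theta(p_j),\qquad E_m=\sum_{i\le m}v_ie_i,\qquad R_m=n^{-1/2}\sum_{i\le m}v_i\varepsilon_i.
\end{align*}
When no outcome is truncated, inserting $Y_i=\mu_\theta^{D_i}(p_i)+e_i+\varepsilon_i$ into $T_m$ gives
\begin{equation}\label{eq:decomp}
T_m=\sum_{i\le m}G_\theta(Z_i)-\mathcal U_m+B_m+E_m+\sqrt nR_m.
\end{equation}
This refines the decomposition of \citet{AI06} and \citet{KPV23}. By Lemma~\ref{lem:del}(i), at $\theta=\hth$ both $T_n-T_{n'}$ and $\mathcal U_n-\mathcal U_{n'}$ are $O_P(n^{1/4}\log^3n)$, uniformly in $\delta$. Hence \eqref{eq:hhat}, \eqref{eq:decomp} with $m=n'$, and Lemma~\ref{lem:lin}(ii) yield
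\begin{equation}\label{eq:master}
\mathbb T_n=\LL_n(\phi_\beta)+n^{-1/2}\{-\mathcal U_n(\hth)+B_{n'}(\hth)+E_{n'}(\hth)\}+R_{n'}(\hth)+o_P(1),
\end{equation}
uniformly in $\delta$, and likewise for nearest neighbour matching.

\begin{proof}[Proof of Proposition~\ref{prop:adm}]
\emph{Assertion (i).} Choose constants $\delta_n\le1$ with $\sqrt n\delta_n\to\infty$ and $\PP(\hat\delta\ge\delta_n)\to1$. With probability tending to one, $\max_i|\hat p_i-\pi(X_i)|\le\delta_n/4$. A unit that is unmatched at $(\hth,\hat\delta)$ is then unmatched at $(\theta_0,\delta_n/2)$. By \eqref{eq:cover}, the expected number of such units is at most $C/\delta_n=o(\sqrt n)$. The caliper $\hat\Delta\wedge n^{-1/3}$ leaves the same units unmatched as $n^{-1/3}$.

\emph{Assertion (ii).} Take $t=n^{-\lambda}$ with $1/4<\lambda<1/\varrho$. Cover the support of $\pi(X)$ by $O(1/t)$ intervals of radius $t$ centred in it. The probability that one of them contains no true score from one of the groups is at most $Ct^{-1}\exp(-\kappa nt^\varrho/L)\to0$. Otherwise $\hat\Delta\le2t+2L\|\hth-\theta_0\|$. So both calipers are $o_P(n^{-1/4})$, and both have $U=0$.

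\emph{Assertion (iii).} Let $\delta=s\log n/n$, and let $U^d$ count the unmatched units of group $1-d$ when the first $m=n'$ units are matched at $\theta\in\Theta_n$. By Lemmas~\ref{lem:sub}(i) and~\ref{lem:del}(i), it suffices to bound $U^d$ w.o.p. The endpoints $\underline p_\theta,\bar p_\theta$ are Lipschitz in $\theta$ by Assumption~\ref{a:par}, so $f_\theta(p)$ is uniformly continuous on the compact set in the statement.

Let $s<s^*$. By \eqref{eq:q}, there are $d$, $\eta>0$ and a fixed interval inside the support on which $Q_d(I_u)\le(1/2-2\eta)\log n/n$. Then $\E U^d\ge n^{1/2+2\eta}/C$. By Lemma~\ref{lem:w}(ii)--(iv), $U^d\ge n^{1/2+\eta}$ w.o.p.

Let $s>s^*$. If $u$ is in the support and further than $\delta$ from its endpoints, then $Q_d(I_u)\ge2\delta(\underline q-o(1))$. So there is an $\eta\in(0,1/4)$ such that, for every fixed integer $l$ and large $n$,
\[
\int e^{-(m-l)Q_d(I_u)}f_\theta(u)\dd u\le2L\delta+n^{-2s\underline q+o(1)}\le n^{-1/2-2\eta}.
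\]
Consider ordered $l$-tuples of unmatched units of group $1-d$ whose scores are pairwise more than $2\delta$ apart. Their intervals $I_{p_j}$ are disjoint, so the expected number of such tuples is at most $n^{(1/2-2\eta)l}$.

An interval of length $\delta$ that contains an unmatched unit of group $1-d$ contains no unit of group $d$. By Lemma~\ref{lem:w}(i), w.o.p.\ every such interval has at most $\log^2n$ units. Each chosen unit then rules out at most $4\log^2n$ of the unmatched units, so $U^d>n^{1/2-\eta}$ implies that there are at least $(n^{1/2-\eta}/2)^l$ tuples. By Markov's inequality this has probability at most $(2n^{-\eta})^l$. As $l$ is arbitrary, $U^d\le n^{1/2-\eta}$ w.o.p.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:caliper}]
\emph{Lower bound on the caliper.} Let $\delta=s\log n/n$ with $s=1/(10L)$, so that $Q_0(I_u)\le\log n/(5n)$. At $\theta\in\Theta_n$, the expected number of unmatched treated units among the first $n'$ is at least $n^{4/5}/C$. By Lemma~\ref{lem:w}(ii)--(iv), this number exceeds $n^{3/4}$ w.o.p. By Lemmas~\ref{lem:sub}(i) and~\ref{lem:del}(i), the corresponding number for the full sample at $\hth$ exceeds $n^{2/3}$ with probability tending to one. It is nonincreasing in the caliper, so $U_\trt=o_P(\sqrt n)$ and $\hat\delta=o_P(n^{-1/4})$ imply
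\[
\PP(\hat\delta\in\mathcal D_n)\to1,\qquad \mathcal D_n=[s\log n/n,\ n^{-1/4}].
\]
The next two steps hold for any fixed $s>0$.

\emph{Vanishing $R_{n'}$.} Let $k=\lfloor n/\log n\rfloor$ and $m=n-k$. By Lemma~\ref{lem:del}(ii), $\sup_\delta|R_{n'}(\hth)-R_m(\hth)|=o_P(1)$. For fixed $\theta\in\Theta_n$, consider the successive values of $v$ as $\delta$ runs through $\mathcal D_n$. By Lemmas~\ref{lem:w} and~\ref{lem:cal}, they satisfy the conditions of Lemma~\ref{lem:max} w.o.p., with $\alpha=(\log n)^{-1/2}$ and $\Lambda=\log n$. Taking $x=K\log\log n$ there gives
\[
\PP\Big(\sup_{\delta\in\mathcal D_n}|R_m(\theta)|>C(\log n)^{-1/8}\sqrt{\log\log n}\Big)\le C(\log n)^{-K}.
\]
By Lemma~\ref{lem:sub}(i), substituting $\hth$ multiplies this bound by $C(\log n)^{K/2}$ and adds $o(1)$. Hence $\sup_{\delta\in\mathcal D_n}|R_{n'}(\hth)|=o_P(1)$.

\emph{Remaining terms.} We have $|E_{n'}|\le Cn^{-1/2}\|v\|_1$. So Lemmas~\ref{lem:cal} and~\ref{lem:sub}(i) reduce \eqref{eq:master} to
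\begin{equation}\label{eq:calexp}
\mathbb T_n=\LL_n(\phi_\beta)-n^{-1/2}\mathcal U_n(\hth)+\sqrt n\,b(\hth,\delta)+o_P(1),\quad\text{uniformly in }\delta\in\mathcal D_n,
\end{equation}
where $b$ is defined in Lemma~\ref{lem:cal} and satisfies $|b|\le C\delta(\delta+n^{-1/2})$.

Put $\delta=\hat\delta$. Since $|\mathcal U_n|\le2LU$ for ATE and $|\mathcal U_n|\le2LU_\trt$ for ATT, the two middle terms are $o_P(1)$. The central limit theorem and $N_1/n\toP\bar\pi$ finish the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mle}]
Differentiating $\E\ell(Z,\theta)$ at $\theta_0$ gives $J=\mathcal I$. The score $\ell=\ell(Z,\theta_0)$ equals $\dot\pi/\pi$ if $D=1$ and $-\dot\pi/(1-\pi)$ if $D=0$, and $\E[\ell\mid X]=0$. Hence $\E\chi\ell=c$ and
\[
\bar\pi\,\E\chi_\trt\ell=\E[\dot\pi(Y^1-\mu^0(\pi)-\tau_\trt)]+\E\Big[\frac{\pi\dot\pi}{1-\pi}(Y^0-\mu^0(\pi))\Big]=\bar\pi\dot\tau_\trt+c_0.
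\]
Expanding the squares in \eqref{eq:phi} gives the two variance formulae, and shows that $\E\phi^2=\min_t\E(\chi-t^\top\ell)^2$. Let $\chi_{\mathrm{eff}}$ be $\chi$ with $\mu^d(\pi)$ replaced by $\E[Y^d\mid X]$, so that $V_{\mathrm{eff}}=\E\chi_{\mathrm{eff}}^2$. Then $\chi=\chi_{\mathrm{eff}}+(D-\pi)\Upsilon$. Since $\E[\chi_{\mathrm{eff}}(D-\pi)\mid X]=0$, the remaining equality follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
\emph{Assertion (i).} By Lemma~\ref{lem:lin}(i), $\min_j\tau_{\hth}(\hat p_j)\ge1/C$ with probability tending to one. Then $U/C\le\mathcal U_n(\hth)\le2LU$, and both claims follow from \eqref{eq:calexp}.

\emph{Assertion (ii).} Let $X$ be uniform on $[1/4,1/2]$, $\pi(x,\theta)=\theta x$ and $\theta_0=1$. Let $Y^0$ be standard normal and independent of $(D,X)$, and let $Y^1=Y^0+F(X)$, where $F\ge0$ is smooth, nonzero and compactly supported in $(1/4,1/2)$. The assumptions hold by Proposition~\ref{prop:models}, with $\mu^0_\theta=0$ and $\mu_\theta^1(p)=F(p/\theta)$. A change of variables gives $b(\theta,\delta)=b(1,\delta/\theta)$. As $\delta\to0$,
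\begin{align*}
b(1,\delta)&=\int_{1/4}^{1/2}\frac{4(1-u)}{2\delta u}\int_{-\delta}^{\delta}\{F(u+t)-F(u)\}(u+t)\dd t\dd u\\
&=4\delta^2\int(1-u)\Big\{\frac{F''(u)}6+\frac{F'(u)}{3u}\Big\}\dd u+O(\delta^3)=\frac{4\delta^2}3\int\frac{F(u)}{u^2}\dd u+O(\delta^3).
\end{align*}
For $\delta=n^{-1/4}$ we have $U=o_P(\sqrt n)$ by Proposition~\ref{prop:adm}(i). By \eqref{eq:calexp}, the limit is normal with mean $\frac43\int F(u)u^{-2}\dd u>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:models}]
\emph{Assertion (i).} For a small ball $\Theta_0$, Assumptions~\ref{a:par} and~\ref{a:est}(i)--(ii) are immediate, as $J=\mathcal I$ is positive definite. Let $\Psi(x_1\mid x_{-1})$ be the conditional density of the first covariate. The density of $\theta^\top X$ is a mixture of translates and dilates of these conditional densities. Translation and dilation are continuous in $L^1$, so by dominated convergence this density is $L^1$-continuous in $\theta$. The same then holds for $f_\theta$, which gives Assumption~\ref{a:dens}(i).

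For Assumption~\ref{a:est}(iii), write $\ell(z,\theta)=x\lambda_d(\theta^\top x)$ with $\lambda_1=g'/g$ and $\lambda_0=-g'/(1-g)$. With $\mathsf e_1$ the first unit vector,
\[
\partial\ell/\partial x_1=\mathsf e_1\lambda_d(\theta^\top x)+\theta_1x\lambda_d'(\theta^\top x).
\]
At $\theta_0$, these vectors span $\R^K$ as $d$ ranges over $\{0,1\}$ and $x$ over the support of $X$. To see this, let $t$ be orthogonal to all of them. Then $t_1\lambda_d+\theta_{0,1}(t^\top x)\lambda_d'=0$ for both values of $d$. The determinant of this system is $\lambda_1\lambda_0'-\lambda_0\lambda_1'=-\lambda_1^2\{g/(1-g)\}'\neq0$. Hence $t^\top x=0$ on the support, and $t=0$.

Choose $K$ support points $(d^l,x^l)$ at which the vectors form an invertible matrix, with least singular value $\sigma$. Let $\nu=K$. Let $A$ require that, for each $l$, the $l$th observation has treatment $d^l$, covariates in a small cube around $x^l$, and conditional density $\Psi$ at most $C$. For large $C$, the set $A$ has positive probability.

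Condition on the treatments and on all covariates except the first one of each unit, and consider the map from these $K$ first covariates to $S_K(\theta)$. If the cubes and $\Theta_0$ are small, its Jacobian is within $\sigma/2$ of the chosen matrix on a convex box. The map then multiplies distances by at least $\sigma/2$, so the preimage of a set $B$ has measure at most $(2/\sigma)^K\mathrm{Leb}(B)$. The conditional density is at most $C^K$ on $A$, which proves the claim.

\emph{Assertion (ii).} The moment condition is clear. By the comment after Assumption~\ref{a:out}, it suffices to show that the density of $\theta^\top X$ and the regressions $\E[Y^d\mid\theta^\top X=t]$ are bounded and Lipschitz on the support, uniformly in $\theta\in\Theta_0$. This is trivial with one nonconstant covariate. Otherwise, after an affine change, we may take the box to be a unit cube, the coefficients to be positive and the intercept to be zero.

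Let $\Psi$ now be the joint density, and let $F$ be either $1$ or $\E[Y^d\mid X=\cdot\,]$. Let $\Psi_F(t)$ be the integral of $F\Psi/\theta_1$ over the slice $\{\theta^\top x=t\}$, parametrised by $x_{-1}$. It is Lipschitz in $t$, because the integrand and the limits of integration for $x_2$ are. The density is $\Psi_1$ and the regression is $\Psi_F/\Psi_1$. Away from the two ends of the support, $\Psi_1$ is bounded below, so the ratio is Lipschitz there. For $0<t\le\min_l\theta_l$, the slice is $t$ times the simplex $\{y\ge0:\theta^\top y=1\}$. The ratio is then $\int(F\Psi)(ty)\dd y/\int\Psi(ty)\dd y$ over that simplex, which is Lipschitz as $\Psi$ is bounded below. The other end is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nn}]
The term $\mathcal U_n$ is zero when both groups are nonempty. By Lemma~\ref{lem:nn}, with $\zeta(D_i,p_i)=\sqrt ne_i/C$, and Lemma~\ref{lem:sub}(i), the terms $B_{n'}(\hth)$ and $E_{n'}(\hth)$ are $o_P(\sqrt n)$. So \eqref{eq:master} becomes $\mathbb T_n=\LL_n(\phi_\beta)+R_{n'}(\hth)+o_P(1)$.

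Let $\sigma^2=\E[\gamma(D,\pi(X))\xi^2]$, with $\gamma$ as in Lemma~\ref{lem:nn}. For fixed $M$, this is $\Sigma/M$ for ATE and $\bar\pi^2\Sigma_\trt/M$ for ATT. For growing $M$ it is zero. We show that, for every centred square-integrable $\varphi$,
\begin{equation}\label{eq:goal}
R_{n'}(\hth)+\LL_n(\varphi)\rightsquigarrow\mathcal N(0,\sigma^2+\E\varphi^2).
\end{equation}
The theorem follows by taking $\varphi=\phi_\beta$ for fixed $M$, and $\varphi=0$ for growing $M$. Fix $\lambda\in(0,1/2)$, and put $k=\lfloor\lambda n\rfloor$ and $m=n-k$.

\emph{Deterministic parameter.} Let $\theta=\theta_h$ for a fixed $h$, and first let $\varphi$ be bounded. Put $\varphi_i^\circ=\varphi(Z_i)-\E[\varphi(Z_i)\mid D_i,p_i]$. Given $\mathcal G_m$, the variables $n^{-1/2}(tv_i\varepsilon_i+\varphi_i^\circ)$ are independent and centred. By Lemma~\ref{lem:w}, their third absolute moments sum to $O_P(n^{-1/2})$. Their sum therefore has a conditional characteristic function within $o_P(1)$ of the Gaussian one with the same variance. By Lemma~\ref{lem:lin}(i), $\varepsilon_1\to\xi_1$ in $L^2$. So Lemma~\ref{lem:nn} gives
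\[
\frac1n\sum_{i\le m}v_i^2\,\E[\varepsilon_i^2\mid D_i,p_i]\toP(1-\lambda)\sigma^2,\qquad
\frac1n\sum_{i\le m}v_i\,\E[\varepsilon_i\varphi_i^\circ\mid D_i,p_i]\toP0.
\]
Comparing with the case $t=0$, we obtain
\[
\E[e^{\ii tR_m(\theta_h)+\ii\LL_m(\varphi)}\mid\mathcal G_m]=e^{-t^2(1-\lambda)\sigma^2/2}\,\E[e^{\ii\LL_m(\varphi)}\mid\mathcal G_m]+o_P(1).
\]
Take expectations and approximate a general $\varphi$ in $L^2$ by bounded centred functions. It follows that $(R_m(\theta_h),\LL_m(\varphi),n^{-1/2}S_m(\theta_0))$ converges weakly to a Gaussian vector $(\mathsf R,\mathsf L,\mathsf S)$, in which $\mathsf R\sim\mathcal N(0,(1-\lambda)\sigma^2)$ is independent of $(\mathsf L,\mathsf S)$. The limit law does not depend on $h$.

\emph{Estimated parameter.} Apply Lemma~\ref{lem:sub}(ii) to $F_n(h)=\exp\{\ii tR_m(\theta_h)+\ii t\LL_m(\varphi)\}$. By the previous step, for each $h$,
\[
\E[F_n(h)\Phi_n(h)]\to\E[e^{\ii t\mathsf R}]\;\E\big[e^{\ii t\mathsf L}\,|\det J|\,\mathsf n(Jh-\mathsf S)\big].
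\]
The left side is bounded in modulus by $\E\Phi_n(h)$. These are probability densities in $h$ that converge pointwise to a probability density, hence in $L^1$. We may therefore integrate over $h$, and get $\E F_n(\hat h)\to\E e^{\ii t\mathsf R}\,\E e^{\ii t\mathsf L}$. That is,
\[
R_m(\hth)+\LL_m(\varphi)\rightsquigarrow\mathcal N\big(0,(1-\lambda)(\sigma^2+\E\varphi^2)\big).
\]

\emph{Restoring the sample.} The variance of $\LL_n(\varphi)-\LL_m(\varphi)$ is at most $\lambda\E\varphi^2$. By Lemma~\ref{lem:del}(ii), $\lim_{\lambda\downarrow0}\limsup_n\PP(|R_{n'}(\hth)-R_m(\hth)|>\eta)=0$ for every $\eta>0$. The left side of \eqref{eq:goal} does not depend on $\lambda$, so \eqref{eq:goal} follows on letting $\lambda\downarrow0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:var}]
As $I$ ranges over intervals, $\xi\one\{D=d,\pi(X)\in I\}$ and $|\xi|\one\{\pi(X)\in I\}$ form VC classes with a square-integrable envelope. The first functions have mean zero, and the second have mean at most $C\,\mathrm{Leb}(I)$. Moreover, $\one\{\hat p_i\in I\}\neq\one\{\pi(X_i)\in I\}$ only if $\pi(X_i)$ is within $L\|\hth-\theta_0\|$ of an endpoint of $I$. Hence
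\[
\sup_I\Big|\sum_{i\le n}\xi_i\one\{D_i=d,\ \hat p_i\in I\}\Big|=O_P(\sqrt n).
\]
So the $\xi_i$ contribute $O_P(n^{-1/6})$ to $\hat\mu^d(p)$, uniformly in $p$.

For any $\eta>0$, cover the support of $\pi(X)$ by finitely many intervals of radius $\eta$ centred in it. With probability tending to one, each contains more than $n^{2/3}$ true scores from either group. The intervals defining $\hat\mu^d(\hat p_i)$ therefore have length $o_P(1)$, uniformly in $i$. As $\mu^d$ is Lipschitz, $\max_i|\hat\mu^d(\hat p_i)-\mu^d(\pi(X_i))|=o_P(1)$.

The uniform law of large numbers for bounded functions continuous in $\theta$, and for their products with $\xi$, now gives the consistency of $\hat c_0,\hat c_1,\hat J,\hat\Sigma$ and $\hat\Sigma_\trt$. Consequently $n^{-1}\sum_i(\hat\phi_i-\phi(Z_i))^2\toP0$, and likewise for $\phi_\trt$, which completes the proof.
\end{proof}

For $k_0\le k\le n/2$, form $\lfloor k/\nu\rfloor$ disjoint blocks of size $\nu$ from the last $k$ observations. Let $\mathcal A_k$ be the event that at least two blocks lie in the set $A$ of Assumption~\ref{a:est}(iii), so that $\PP(\mathcal A_k^c)\le Ce^{-k/C}$. The covariance matrix $\Omega$ of $\psi(Z,\theta_0)$ is nonsingular by the same assumption.

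\begin{lemma}[Local Limit Theorem]\label{lem:llt}
Suppose that Assumption~\ref{a:est} holds. For $\theta\in\Theta_0$, the measure $\PP(n^{-1/2}\{S_n(\theta)-S_{n-k}(\theta)\}\in\cdot\,,\ \mathcal A_k)$ has a continuous density $\mathsf n_{k,\theta}\le C(n/k)^{K/2}$. If $k=\lfloor\lambda n\rfloor$ with $\lambda\in(0,1/2)$, and $\mathsf n$ is the density of $\mathcal N(0,\lambda\Omega)$, then $\sup_x|\mathsf n_{k,\theta_h}(x)-\mathsf n(x+\lambda Jh)|\to0$ for each $h$.
\end{lemma}
\begin{proof}
Let $\omega(t)=\E[e^{\ii t^\top S_\nu(\theta)}\one\{(Z_1,\dots,Z_\nu)\in A\}]$ and $\alpha=\omega(0)>0$. This is the Fourier transform of a density that is bounded by $L$ and supported in a fixed ball. By Plancherel's theorem, $\int|\omega|^2\le C$.

For a suitable phase $\vartheta$, the difference $\alpha-|\omega(t)|$ is the integral of $1-\cos(t^\top x-\vartheta)$ against this density. The part of the ball where $t^\top x-\vartheta$ is within $\eta(\|t\|\wedge1)$ of $2\pi\mathbb Z$ has Lebesgue measure at most $C\eta$. For a small fixed $\eta$ it has mass at most $\alpha/2$. Thus $|\omega(t)|\le\alpha-(\|t\|^2\wedge1)/C$.

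Let $l=\lfloor k/\nu\rfloor$. Summing over the set of blocks that lie in $A$, the Fourier transform of $S_n(\theta)-S_{n-k}(\theta)$ on $\mathcal A_k$ has modulus at most
\[
\sum_{j\ge2}\binom lj|\omega|^j(1-\alpha)^{l-j}\le(1\wedge l^2|\omega|^2)(1-\alpha+|\omega|)^{l-2}.
\]
This is at most $e^{-k\|t\|^2/C}$ for $\|t\|\le1$, and at most $k^2e^{-k/C}|\omega(t)|^2$ for $\|t\|>1$. Its integral is at most $Ck^{-K/2}$, and Fourier inversion gives the first claim.

For the second, $n^{-1/2}\{S_n(\theta_h)-S_{n-k}(\theta_h)\}\rightsquigarrow\mathcal N(-\lambda Jh,\lambda\Omega)$ by Lindeberg's theorem, and $\PP(\mathcal A_k)\to1$. So the Fourier transforms of $\mathsf n_{k,\theta_h}$ converge pointwise. By the bounds above they converge in $L^1$, which gives uniform convergence of the densities.
\end{proof}

\begin{lemma}[Substitution of the Estimator]\label{lem:sub}
Suppose that Assumption~\ref{a:est} holds.
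\begin{enumerate}
\item[(i)] Let $k_0\le k\le n/2$, and let $\mathcal E(\theta)$ be events determined by $Z_1,\dots,Z_{n-k}$, jointly measurable in $\theta$ and the data. Then
\[
\PP(\mathcal E(\hth)\cap\mathcal H_n)\le C(n/k)^{K/2}\sup_{\theta\in\Theta_n}\PP(\mathcal E(\theta))+Ce^{-k/C}.
\]
In particular, a statement about $Z_1,\dots,Z_{n'}$ that holds w.o.p.\ also holds at $\hth$ on $\mathcal H_n$, outside an event of probability $o(1)$.
\item[(ii)] Let $k=\lfloor\lambda n\rfloor$ with $\lambda\in(0,1/2)$, and $m=n-k$. Put $\Phi_n(h)=|\det J|\,\mathsf n(Jh-n^{-1/2}S_m(\theta_0))$. If the $F_n(h)$ are uniformly bounded measurable functions of $(h,Z_1,\dots,Z_m)$, then
\[
\E F_n(\hat h)-\int\E[F_n(h)\Phi_n(h)]\dd h\to0.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Assertion (i).} Condition on $Z_1,\dots,Z_{n-k}$. On $\mathcal H_n$ we have $\|n^{-1/2}S_n(\theta_h)\|\le L\|h-\hat h\|$ for $\|h\|\le H$. So, by Lemma~\ref{lem:llt}, for all $\rho>0$,
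\[
\PP(\|\hat h-h\|\le\rho,\ \mathcal H_n\cap\mathcal A_k\mid Z_1,\dots,Z_{n-k})\le C(n/k)^{K/2}\rho^K.
\]
The conditional law of $\hat h$, restricted to $\mathcal H_n\cap\mathcal A_k$, therefore has a density bounded by $C(n/k)^{K/2}$ on $\{\|h\|\le H\}$. By Fubini's theorem,
\[
\PP(\mathcal E(\hth)\cap\mathcal H_n\cap\mathcal A_k)\le C(n/k)^{K/2}\int_{\|h\|\le H}\PP(\mathcal E(\theta_h))\dd h.
\]
Adding $\PP(\mathcal A_k^c)$ gives the inequality. The last statement is the case $k=k_0$.

\emph{Assertion (ii).} We may assume that $0\le F_n\le1$. As $\int\Phi_n=1$, it suffices to show that the upper limit of the difference is at most zero, and to apply this to $1-F_n$ as well. Fix $\eta>0$, and let $\mathcal H_n'$ be the part of $\mathcal H_n\cap\mathcal A_k$ on which $n^{-1}\dot S_n(\theta)J^{-1}$ has operator norm at most $1+\eta$ throughout $\Theta_n$. By the uniform law of large numbers, $\PP(\mathcal H_n\setminus\mathcal H_n')\to0$. On $\mathcal H_n'$,
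\[
\|n^{-1/2}S_n(\theta_h)\|\le(1+\eta)\|J(h-\hat h)\|\qquad\text{for }\|h\|\le H.
\]
Repeat the argument for (i) with the ellipsoids $\{h':\|J(h'-h)\|\le\rho\}$ and let $\rho\downarrow0$. By Lebesgue's differentiation theorem and the continuity of $\mathsf n_{k,\theta_h}$, the conditional density of $\hat h$ on $\mathcal H_n'$ is almost everywhere at most
\[
(1+\eta)^K|\det J|\;\mathsf n_{k,\theta_h}\big(-n^{-1/2}S_m(\theta_h)\big).
\]
For each $h$, we have $n^{-1/2}S_m(\theta_h)=n^{-1/2}S_m(\theta_0)-(1-\lambda)Jh+o_P(1)$. By Lemma~\ref{lem:llt}, the last display is uniformly bounded and equals $(1+\eta)^K\Phi_n(h)+o_P(1)$. Bounded convergence on $\{\|h\|\le H\}$ gives
\[
\E F_n(\hat h)\le(1+\eta)^K\int\E[F_n(h)\Phi_n(h)]\dd h+\PP(\mathcal H_n^c)+o(1).
\]
Now let $n\to\infty$, then $\eta\downarrow0$ and $H\to\infty$.
\end{proof}

For an interval $I$ of any type, let $N(I)$ count the units $i\le m$ with $p_i\in I$, and let $N_d(I)$ count those of group $d$. Let $W_i$ be the largest value of $N(I)/(1+N_d(I))$ over $d\in\{0,1\}$ and intervals whose closure contains $p_i$. Put $W=\max_iW_i$.

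\begin{lemma}[Matching Weights]\label{lem:w}
Suppose that Assumptions~\ref{a:par} and~\ref{a:dens}(i) hold. Assertions (ii), (iii) and (v) are deterministic, and (ii) and (iii) apply to every caliper and every $M$.
\begin{enumerate}
\item[(i)] $\E[W_1^4\mid D_1,p_1]\le C$. Moreover, w.o.p., $W\le\log^2n$, $\sum_iW_i^3\le Cn$, and $N(I)\le\log^2n\vee(2N_d(I)/\kappa)$ for all $I$ and $d$.
\item[(ii)] $w_i\le4W_i+\#\{j\ne i:p_j=p_i\}$.
\item[(iii)] If adding a set $\mathcal S$ of units changes $(a,w,v)$ into $(a',w',v')$, then
\[
\|a'-a\|_1\le|\mathcal S|+2\sum_{i\in\mathcal S}w_i',\qquad\|v'-v\|_1\le2\|a'-a\|_1+C|\mathcal S|.
\]
At most $\|a'-a\|_1$ of the old units change from unmatched to matched.
\item[(iv)] If deleting any one unit changes an integrable statistic $F$ by at most $C\rho(W+\log n)^2$, for a nonrandom $\rho$, then $|F-\E F|\le\rho n^{1/2+\eta}$ w.o.p., for each $\eta>0$.
\item[(v)] For caliper matching, let $\Gamma(\delta)=\sum_j\sum_{l=1}^{M_j}1/l\le n(1+\log n)$. For $\delta\le\delta'$,
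\[
\tfrac12\|v(\delta')-v(\delta)\|_1\le\|a(\delta')-a(\delta)\|_1\le2\{\Gamma(\delta')-\Gamma(\delta)\}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Assertion (i).} Condition on the covariates and order the units by their scores, which are almost surely distinct. Call a run of $l$ consecutive units bad if fewer than $\kappa l/2$ of them come from one of the groups. By Chernoff's bound, a run is bad with probability at most $2e^{-\kappa l/8}$. So w.o.p.\ no run of length $l\ge\log^2n$ is bad, which gives the bounds on $N(I)$ and $W$.

If $W_i>2/\kappa$, then some bad run of length $l\ge W_i$ contains $i$ or is adjacent to it. There are at most $l+2$ such runs of each length. This gives the moment bound, since conditioning on $D_1$ costs a factor of at most $1/\kappa$. It also gives
\[
\sum_iW_i^3\le(2/\kappa)^3m+\sum_{\text{bad runs}}(l+2)l^3.
\]
Restricted to $l<\log^2n$, the last sum has conditional mean at most $Cn$, and it changes by at most $C\log^{12}n$ when one $D_i$ is altered. By McDiarmid's bounded differences inequality, it is at most $Cn$ w.o.p.

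\emph{Assertion (ii).} Let $D_i=d$. In caliper matching, a unit $j$ of the other group with $p_j\in I=[p_i,p_i+\delta]$ has $M_j\ge N_d(I)\ge1$. Such units contribute at most $N(I)/N_d(I)\le2W_i$ to $w_i$. In nearest neighbour matching, let $j$ be the furthest unit to the right of $p_i$ that uses $i$ as a match. Then $(p_i,p_j]$ contains at most $M_j-1$ units of group $d$, hence at most $M_jW_i$ units, each of which contributes at most $1/M_j$. The left side is symmetric, and each unit tied with $i$ contributes at most one.

\emph{Assertion (iii).} For old units $i$ and $j$ we have $a_{ji}'\le a_{ji}$, while the sum of row $j$ does not decrease. So the total weight lost by old units in old rows is at most the weight $\sum_{i\in\mathcal S}w_i'$ given to new units. The new rows have total mass at most $|\mathcal S|$. This proves the first bound. The other claims follow because $w_i$ is a column sum, $\one\{M_i>0\}$ is a row sum, and $r_d\le1/\kappa$.

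\emph{Assertion (iv).} Let $F_{-i}$ be the statistic without unit $i$, and let $\E_i$ denote expectation given $Z_1,\dots,Z_i$. The martingale differences of $F$ are $(\E_i-\E_{i-1})(F-F_{-i})$. By (i) and $W\le n$, their $L^l$ norms are at most $C_l\rho\log^4n$ for every $l\ge2$. Burkholder's and Minkowski's inequalities give $\|F-\E F\|_{L^l}\le C_l\rho\sqrt n\log^4n$. Apply Markov's inequality.

\emph{Assertion (v).} If a match set grows from $M_j$ to $M_j'>M_j$ elements, its row changes in $\ell^1$ by at most $2(1-M_j/M_j')\le2\sum_{M_j<l\le M_j'}1/l$.
\end{proof}

\begin{lemma}[Maximal Inequality]\label{lem:max}
Suppose that Assumption~\ref{a:out}(i) holds. Fix $C_0<\infty$, and let $\alpha\in[1/n,1]$, $\Lambda\in[e,n]$ and $x\in[0,\log^2n]$. Let $u^1,u^2,\dots$ be a finite $\mathcal G_m$-measurable sequence in $\R^m$. On the event that
\[
\max_s\|u^s\|_1\le C_0\alpha n,\quad\max_s\|u^s\|_3^3\le C_0n,\quad\max_s\|u^s\|_\infty\le C_0\log^2n,\quad\sum_s\|u^{s+1}-u^s\|_1\le C_0\Lambda n,
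\]
with conditional probability at least $1-2e^{-x}$ given $\mathcal G_m$,
\[
\max_s\Big|n^{-1/2}\sum_{i\le m}u_i^s\varepsilon_i\Big|\le C\alpha^{1/4}\sqrt{x+\log(\Lambda/\alpha)}+Cn^{-1/4}\log^5n.
\]
\end{lemma}
\begin{proof}
We use chaining. For $1\le j\le\lceil\log_2n\rceil$, walking along the sequence yields a subset $\mathcal V_j$ of at most $1+2^j\Lambda/\alpha$ of its members such that every member is within $\ell^1$ distance $2^{-j}C_0\alpha n$ of $\mathcal V_j$. Let $\mathcal V_0=\{0\}$, and link each point of $\mathcal V_j$ to a nearest point of $\mathcal V_{j-1}$. The difference $u$ along such a link satisfies $\|u\|_2^2\le\|u\|_1^{1/2}\|u\|_3^{3/2}\le Cn(2^{-j}\alpha)^{1/2}$. By Bernstein's inequality, with conditional probability at least $1-2e^{-y}$,
\[
\Big|n^{-1/2}\sum_iu_i\varepsilon_i\Big|\le C(2^{-j}\alpha)^{1/4}\sqrt y+Cn^{-1/4}(\log^2n)\,y.
\]
Take $y=x+j+\log|\mathcal V_j|\le C\{x+j+\log(\Lambda/\alpha)\}\le C\log^2n$. Then all these bounds hold with conditional probability at least $1-2e^{-x}$, and we sum them over $j$. Every $u^s$ is within $\ell^1$ distance $C_0$ of the finest net, which adds at most $2C_0n^{-1/4}$.
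\end{proof}

\begin{lemma}[Deletion of Observations]\label{lem:del}
Suppose that Assumptions~\ref{a:par}, \ref{a:dens}(i) and~\ref{a:est} hold, and, for (ii), Assumption~\ref{a:out}. For caliper matching, let $\Lambda=\log n$. For nearest neighbour matching, let $\Lambda=e$ and omit the suprema.
\begin{enumerate}
\item[(i)] At $\hth$, the matrices for the first $n$ and the first $n'$ units satisfy $\sup_\delta\|a^{(n)}-a^{(n')}\|_1=O_P(\log^3n)$.
\item[(ii)] Uniformly in $k_0\le k\le n/2$,
\[
\PP\Big(\sup_\delta|R_{n'}(\hth)-R_{n-k}(\hth)|>C(k/n)^{1/10}\sqrt{\log\Lambda},\ \mathcal H_n\Big)\le C(k/n)^{K/2}+o(1).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Assertion (i).} By Lemmas~\ref{lem:w}(i) and~\ref{lem:sub}(i), with probability tending to one the first $n'$ units have distinct scores and $W\le\log^2n$ at $\hth$. The full sample then has $W\le\log^2n+k_0$, and no unit is tied with more than $k_0$ others. Apply Lemma~\ref{lem:w}(ii)--(iii).

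\emph{Assertion (ii).} Let $k_j=2^jk_0\wedge k$. Fix $j$ with $k_j<k$, and put $t=k_{j+1}/n$. For $\theta\in\Theta_n$, let $u(\delta)$ be the difference between the vectors $v$ for the sample sizes $n-k_j$ and $n-k_{j+1}$. By Lemma~\ref{lem:w}(i)--(iii) and the Cauchy--Schwarz inequality, w.o.p., for all $\delta$,
\[
\|u(\delta)\|_1\le Ctn+C\Big(tn\sum_iW_i^2\Big)^{1/2}\le C\sqrt t\,n,\qquad\|u(\delta)\|_3^3\le Cn,\qquad\|u(\delta)\|_\infty\le C\log^2n.
\]
By Lemma~\ref{lem:w}(v), the path $\delta\mapsto u(\delta)$ has $\ell^1$ length at most $C\Lambda n$. For nearest neighbour matching it is a single point. Lemma~\ref{lem:max}, with $\alpha=\sqrt t$ and $x=K\log(1/t)$, and $t\ge1/n$ give
\[
\PP\Big(\sup_\delta|R_{n-k_j}(\theta)-R_{n-k_{j+1}}(\theta)|>Ct^{1/10}\sqrt{\log\Lambda}\Big)\le Ct^K.
\]
This event involves only the first $n-k_j$ observations, and $n/k_j\le2/t$. By Lemma~\ref{lem:sub}(i), its probability at $\hth$, on $\mathcal H_n$, is at most $Ct^{K/2}+Ce^{-k_j/C}$. Now sum over $j$. The sums of $t^{1/10}$ and $t^{K/2}$ are dominated by geometric series, and $\sum_je^{-k_j/C}\to0$.
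\end{proof}

\begin{lemma}[Caliper Weights and Bias]\label{lem:cal}
Suppose that Assumptions~\ref{a:par}--\ref{a:out} hold. Fix $s>0$ and let $\mathcal D_n=[s\log n/n,n^{-1/4}]$. Define
\[
\Pi_d(u,p)=\one\{p\in I_u\}\frac{q_{1-d}(u)q_d(p)}{Q_d(I_u)},\qquad b_d=\iint\Pi_d(u,p)\{\mu_\theta^d(p)-\mu_\theta^d(u)\}\dd p\dd u,
\]
with $0/0=0$, and $b(\theta,\delta)=\beta_0b_1-\beta_1b_0$. Then $|b|\le C\delta(\delta+n^{-1/2})$ on $\mathcal D_n$ and, w.o.p.,
\[
\sup_{\delta\in\mathcal D_n}\|v\|_1\le\frac{Cn}{\sqrt{\log n}},\qquad\sup_{\delta\in\mathcal D_n}|B_m-mb|\le n^{1/3}.
\]
\end{lemma}
\begin{proof}
\emph{Population weights.} Put $\rho=\delta+n^{-1/2}$. By \eqref{eq:q} and Assumption~\ref{a:dens}(ii),
\begin{equation}\label{eq:shift}
\sup_{|t|\le\delta}\int|q_d(p+t)-q_d(p)|\dd p\le C\rho,\qquad\int|q_{1-d}-r_dq_d|\le C\rho.
\end{equation}
Let $\bar q_d(u)=Q_d(I_u)/(2\delta)$, so that $\int|\bar q_d-q_d|\le C\rho$ and
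\[
\Pi_d(u,p)=\frac{\one\{p\in I_u\}}{2\delta}\,q_d(p)\,\frac{q_{1-d}(u)}{\bar q_d(u)}.
\]
Replacing the last fraction by $r_d(u)$ changes $\Pi_d$ in $L^1(\R^2)$ by at most $\int|q_{1-d}-r_d\bar q_d|\le C\rho$. Replacing next $r_d(u)$ by $r_d(p)$, and then $r_dq_d$ by $q_{1-d}$, costs $C\rho$ again. Hence
\begin{equation}\label{eq:kernel}
\iint|\Pi_d-\Pi_d^*|\le C\rho,\qquad\Pi_d^*(u,p)=\frac{\one\{p\in I_u\}}{2\delta}\,q_{1-d}(p).
\end{equation}
Let $\bar w_d(p)=\int_{I_p}q_{1-d}(u)/Q_d(I_u)\dd u$. Integrating over $u$ in \eqref{eq:kernel} gives $\int|\bar w_d-r_d|\,q_d\le C\rho$.

Replacing $\Pi_d$ by $\Pi_d^*$ changes $b_d$ by at most $C\delta\rho$. After symmetrising in $(u,p)$, the resulting integral is
\[
\frac1{4\delta}\iint_{|p-u|\le\delta}\{\mu_\theta^d(p)-\mu_\theta^d(u)\}\{q_{1-d}(p)-q_{1-d}(u)\}\dd p\dd u,
\]
which is at most $C\delta\rho$ in modulus by \eqref{eq:shift}. This proves the bound on $b$.

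\emph{Expectations.} For a unit $i$ of group $d$, let $\tilde w_i=\sum_{j\in\mathcal J(i)}\{(m-1)Q_d(I_{p_j})\}^{-1}$. As $j\in\mathcal J(i)$ if and only if $i\in\mathcal J(j)$,
\[
\sum_{i:D_i=d}|w_i-\tilde w_i|\le\sum_{j:D_j\ne d}\Big|1-\frac{M_j}{(m-1)Q_d(I_{p_j})}\Big|.
\]
Given $Z_j$, the count $M_j$ is binomial with parameters $m-1$ and $Q_d(I_{p_j})$. By the Cauchy--Schwarz inequality and \eqref{eq:cover}, the right side has mean at most $Cn(n\delta)^{-1/2}$.

Given $Z_i$, the variable $\tilde w_i$ has mean $\bar w_d(p_i)$ and variance at most $(m-1)^{-1}\int_{I_{p_i}}q_{1-d}(u)Q_d(I_u)^{-2}\dd u$. By Fubini's theorem and \eqref{eq:cover}, the integral of this bound against $q_d$ is at most $C/(n\delta)$. Adding the expected number of unmatched units, we obtain, on $\mathcal D_n$,
\[
\E\|v\|_1\le Cn\{(n\delta)^{-1/2}+\rho\}\le Cn/\sqrt{\log n}.
\]
Given $Z_j$ and the index set $\mathcal J(j)$, the scores of the matches of $j$ are drawn from $Q_{1-D_j}$ conditioned on $I_{p_j}$. So $\E B_m$ differs from $mb$ by at most $L\delta$ times the expected number of unmatched units. Hence $|\E B_m-mb|\le C$.

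\emph{Uniformity in the caliper.} By Lemma~\ref{lem:w}(ii)--(iii), deleting unit $i$ changes $\|v\|_1$ by at most $CW$ and $B_m$ by at most $Cn^{-1/4}W$. It changes $\Gamma$ by at most $1+\log n+w_i$. Take a grid of mesh at most $n^{-2}$ in $\mathcal D_n$ that includes its endpoints and has $O(n^2)$ points, and let $\eta=1/24$. By Lemma~\ref{lem:w}(iv), w.o.p.\ the statistics $\|v\|_1$, $n^{1/4}B_m$ and $\Gamma$ are within $n^{1/2+\eta}$ of their means at all grid points.

For adjacent grid points $\delta<\delta'$,
\[
\E\{\Gamma(\delta')-\Gamma(\delta)\}\le n^2\,\PP(\delta<|p_1-p_2|\le\delta')\le2L.
\]
By Lemma~\ref{lem:w}(v), between adjacent grid points $\|v\|_1$ and $n^{1/4}B_m$ therefore vary by at most $Cn^{1/2+\eta}$ w.o.p., and their means vary by at most $C$. Both uniform bounds follow.
\end{proof}

The constant $\gamma$ in the next lemma is the one found by \citet{AI06,AI16}. We derive it again because our densities vary with $n$ and need not be continuous.

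\begin{lemma}[Nearest Neighbour Weights and Bias]\label{lem:nn}
Suppose that Assumptions~\ref{a:par}, \ref{a:dens}(i) and~\ref{a:out} hold. Let $\gamma(d,p)=\beta_{1-d}\{r_d(p)+r_d(p)^2/2\}/M$ if $M$ is fixed, and $\gamma=0$ if $M\to\infty$ with $M=o(\sqrt n)$. For each $\eta>0$ and each measurable $\zeta$ with $|\zeta|\le1$, w.o.p.,
\[
\Big|\frac1m\sum_{i\le m}v_i\zeta(D_i,p_i)\Big|\le\eta,\qquad\Big|\frac1m\sum_{i\le m}v_i^2\zeta(D_i,p_i)-\E(\gamma\zeta)(D_1,p_1)\Big|\le\eta,\qquad|B_m|\le C(M+\log^2n).
\]
The probability bounds do not depend on $\zeta$.
\end{lemma}
\begin{proof}
\emph{Bias.} We have $|B_m|\le L\int_0^1\sum_{j,i}a_{ji}\one\{t\text{ lies strictly between }p_i\text{ and }p_j\}\dd t$. Fix $t$ and $d$. Let $j$ be the furthest unit of group $1-d$ to the right of $t$ that has a match to the left of $t$. Then $N_d((t,p_j])<M$. On the event in Lemma~\ref{lem:w}(i), there are thus at most $C(M+\log^2n)$ such units, and each contributes at most one to the integrand. The left side is symmetric.

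\emph{Reduction to one unit.} By Lemma~\ref{lem:w}(ii)--(iii), deleting a unit changes $\sum_iv_i\zeta(D_i,p_i)$ and $\sum_iv_i^2\zeta(D_i,p_i)$ by at most $CW^2$. By Lemma~\ref{lem:w}(iv), it suffices to show that
\begin{equation}\label{eq:nnmom}
\E\big|\E[v_1\mid D_1,p_1]\big|+\E\big|\E[v_1^2\mid D_1,p_1]-\gamma(D_1,p_1)\big|\to0
\end{equation}
along any sequences $\theta\in\Theta_n$ and $m\in[n/2,n]$. For this we may pass to subsequences.

By Assumption~\ref{a:dens}(i), assume that $f_\theta\to f$ in $L^1$ and almost everywhere. Put $q_1^\infty(p)=pf(p)$ and $q_0^\infty=f-q_1^\infty$. By \eqref{eq:q} and the $L^1$-continuity of translation, for each integer $l$ and both $d$,
\begin{equation}\label{eq:local}
\frac mM\int_{|t|\le lM/m}|q_d(p+t)-q_d^\infty(p)|\dd t\to0
\end{equation}
in $L^1(\mathrm dp)$. Along a further subsequence, \eqref{eq:local} holds for all $l$ at almost every $p$.

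\emph{Local limit.} Fix such a $p$ with $f(p)>0$, and condition on $(D_1,p_1)=(d,p)$. Write $r=r_d(p)=q_{1-d}^\infty(p)/q_d^\infty(p)$. Let $\Delta^+$ and $\Delta^-$ be the distances from $p$ to the $M$th unit of group $d$ on the right and on the left. These exist with probability tending to one, and then $Mw_1$ is the number of units of the other group in $(p-\Delta^-/2,\,p+\Delta^+/2)$.

If $M$ is fixed, \eqref{eq:local} shows that the points $m(p_j-p)$ of the two groups converge to independent Poisson processes with intensities $q_d^\infty(p)$ and $q_{1-d}^\infty(p)$. So $Mw_1$ converges in law to a mixed Poisson variable with parameter $r\mathsf G/2$, where $\mathsf G\sim\mathrm{Gamma}(2M,1)$. This variable has mean $Mr$ and variance $Mr+Mr^2/2$.

If $M\to\infty$, then \eqref{eq:local} and Chebyshev's inequality for binomial counts give first $mq_d^\infty(p)\Delta^\pm/M\toP1$, and then $w_1\toP r$.

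In both cases, Lemma~\ref{lem:w}(i)--(ii) bounds the conditional fourth moment of $w_1$, so the first two conditional moments of $v_1$ converge to $0$ and $\gamma(d,p)$. Bounded convergence and $f_\theta\to f$ in $L^1$ give \eqref{eq:nnmom}.
\end{proof}

\begin{lemma}[Linear Term]\label{lem:lin}
Suppose that Assumptions~\ref{a:ucf}, \ref{a:par} and~\ref{a:out} hold and that $\hat h=O_P(1)$.
\begin{enumerate}
\item[(i)] As $\theta\to\theta_0$, $\mu_\theta^d\to\mu^d$ uniformly on the support of $\pi(X)$.
\item[(ii)] $\LL_{n'}(G_{\hth})=\LL_n(G_{\theta_0})-(\beta_0c_1+\beta_1c_0)^\top\hat h+o_P(1)$. Here $G_{\theta_0}-\beta_D\tau_\beta$ equals $\chi$ for ATE and $\bar\pi\chi_\trt$ for ATT.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Assertion (i).} By the Arzel\`a--Ascoli theorem, every sequence $\theta\to\theta_0$ has a subsequence along which $\mu_\theta^d$ converges uniformly on $[0,1]$ to some $\mu$. For every bounded continuous $\zeta$, Assumption~\ref{a:out}(ii) and dominated convergence give
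\[
\E[\one\{D=d\}\{Y-\mu(\pi(X))\}\zeta(\pi(X))]=0.
\]
So $\mu(\pi(X))=\mu^d(\pi(X))$ almost surely, and by continuity $\mu=\mu^d$ on the support.

\emph{Assertion (ii).} Regard $G_\theta$ as a function of $(\theta,\mu^0_\theta,\mu^1_\theta)$. It is Lipschitz in these arguments, for the Euclidean and supremum norms, with constant $C(1+|Y|)$. The $L$-Lipschitz functions from $[0,1]$ to $[-L,L]$ have $\eta$-entropy $O(1/\eta)$ in the supremum norm \citep[Theorem 2.7.1]{vdVW96}. Hence $\{G_\theta:\theta\in\Theta_0\}$ has a finite bracketing integral in $L^2$ and is Donsker \citep[Theorem 19.5]{vdV98}. By (i), $G_\theta\to G_{\theta_0}$ in $L^2$. By asymptotic equicontinuity \citep[Lemma 19.24]{vdV98}, the empirical process at $G_{\hth}-G_{\theta_0}$ is $o_P(1)$. The last $k_0$ observations contribute $o_P(1)$, because $|G_\theta|\le C(1+|Y|)$.

It remains to expand the mean. With $p=\pi(X,\theta)$, Assumption~\ref{a:ucf} gives
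\[
\E G_\theta=\E[\beta_D(Y^1-Y^0)]+\E\Big[(\pi(X)-p)\Big\{\beta_0\frac{Y^1-\mu_\theta^1(p)}{p}+\beta_1\frac{Y^0-\mu_\theta^0(p)}{1-p}\Big\}\Big].
\]
By (i), Assumption~\ref{a:par} and dominated convergence, the second term is $-(\beta_0c_1+\beta_1c_0)^\top(\theta-\theta_0)+o(\|\theta-\theta_0\|)$. The formulae for $G_{\theta_0}$ follow from $1+r_1(p)=1/p$ and $1+r_0(p)=1/(1-p)$.
\end{proof}

\end{document}
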